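# A short proof of norm resolvent convergence for manifolds with many small wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anné and Post proved that the Laplacian on a manifold with many small handles converges in the generalised norm resolvent sense, both when the handles fade and when they glue two regions together. We give one elementary proof of their theorems, with at least their rates. It uses integration along rays, Green's formula and one spectral projection. It also covers the fading and adhering parameter regions that they left open. Their first fading theorem needs an extra hypothesis in dimension two; we give a counterexample and the sharp exponent.

## 1. Setting and results

### The manifold

Let $X$ be a complete Riemannian manifold of dimension $m\ge2$, with $\mathrm{Ric}\ge-k$, injectivity radius at least $\iota\in(0,1]$, and Laplacian $\Delta\ge0$. Let $I\subset X$ be a set, split into pairs $\{p,\bar p\}$, such that:

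- distinct points of $I$ are at distance at least $2\varepsilon$;
- each point of $X$ lies in at most $N$ of the balls $B_\eta(p)$, $p\in I$.

The *holes* $B_p=B_\varepsilon(p)$ are disjoint but may touch. Put
$$\Sigma_p=\partial B_p,\qquad B=\bigcup B_p,\qquad \Sigma=\bigcup\Sigma_p,\qquad X_\varepsilon=X\setminus B .$$
An orthonormal frame at $p$ gives polar coordinates $(r,\theta)$, with $\theta\in S=S^{m-1}$.

For each pair take a handle $[0,\ell]\times S$ with metric $ds^2+\varepsilon^2d\theta^2$. Glue $(0,\theta)$ to $(\varepsilon,\theta)\in\Sigma_p$ and $(\ell,\theta)$ to $(\varepsilon,\theta)\in\Sigma_{\bar p}$. Let $\mathcal C$ be the union of the handles and $M=X_\varepsilon\cup\mathcal C$.

The form $q_\varepsilon(u)=\|du\|^2$ is defined on $H^1(M)$, the functions that are $H^1$ on both pieces and have matching traces. Its operator is $\Delta_\varepsilon$.

### The two limits

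The limit form is $q_0(f)=\|df\|^2$ on $H^1(X)\cap\mathcal H_0$, with operator $\Delta_0$ in $\mathcal H_0$. In the **fading** case $\mathcal H_0=L^2(X)$.

In the **adhering** case there is an open set $\Omega=\Omega^-\cup\Omega^+$ with these properties.

- The $r_1$-neighbourhoods of $\Omega^\pm$ are disjoint. They are exchanged by an isometric involution $\varphi$ with $\varphi(\Omega^-)=\Omega^+$.
- The boundary $\partial\Omega$ is smooth or empty, and its outward normal exponential map embeds $\partial\Omega\times(-r_1,r_1)$. The second coordinate $t$ is then the signed distance to $\partial\Omega$.
- We have $\bar p=\varphi(p)$, with corresponding frames, $B\subset\Omega\subset\bigcup_pB_\eta(p)$, and $\eta<r_1$.

Here $\mathcal H_0=\{f\in L^2(X): f=f\circ\varphi\text{ on }\Omega\}$. This is the setting used in [AP25]; see Assumptions 3.10–3.11, the summary between them, and the proof of Lemma 6.2 there.

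In both cases let $Jf$ equal $f$ on $X_\varepsilon$ and $0$ on $\mathcal C$. Then $J^*J$ is multiplication by $1_{X_\varepsilon}$, so $J:\mathcal H_0\to L^2(M)$ is a partial isometry. We write $\|\cdot\|_A$ for the $L^2(A)$ norm, $\|\cdot\|_1$ for the $H^1$ norm, and $\|f\|_2=\|(\Delta_0+1)f\|$.

The forms are **$\delta$-quasi-unitarily equivalent of order 2** ([AP25, Definition C.1], with $J'=J^*$) if there are bounded maps $J^1:\operatorname{dom}q_0\to H^1(M)$ and $J'^1:H^1(M)\to\operatorname{dom}q_0$ such that
$$\|f-J^*Jf\|\le\delta\|f\|_1,\qquad \|u-JJ^*u\|\le\delta\|u\|_1,\tag{Q1}$$
$$\|J^1f-Jf\|\le\delta\|f\|_1,\qquad \|J'^1u-J^*u\|\le\delta\|u\|_1,\tag{Q2}$$
$$|q_\varepsilon(J^1f,u)-q_0(f,J'^1u)|\le\delta\|f\|_2\|u\|_1 .\tag{Q3}$$
This implies $\|J(\Delta_0+1)^{-1}-(\Delta_\varepsilon+1)^{-1}J\|\le7\delta$, and convergence of spectra as $\delta\to0$ [AP25, Appendix C; P12].

### The theorem

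Constants in $\lesssim$ depend only on $m,k,\iota,N,r_1$. We assume $C_0\varepsilon\le\eta\le\iota/12$ with $C_0$ a large constant; Section 5 shows that nothing is lost. Define
$$g(r)=\int_r^\eta s^{1-m}ds,\qquad G=g(\varepsilon),$$
$$a=\eta^mG,\qquad b=\eta^m\ell\,\varepsilon^{1-m},\qquad \rho=a+b,\qquad \beta^2=\varepsilon^m(\eta^{-m}+G).$$
Thus $G\asymp\varepsilon^{2-m}$ if $m\ge3$, and $G=\log(\eta/\varepsilon)$ if $m=2$. In particular $\varepsilon\lesssim\beta$. Up to constants, $\rho$ is the cell volume $\eta^m$ times the electrical resistance of one wormhole.

Let $\gamma=\min\{\varepsilon,\ \inf_{p\ne q}d(p,q)-2\varepsilon\}$ measure the gap between holes. Put
$$\kappa=\begin{cases}1,&m\ge3,\\ 1+\sqrt{\varepsilon/(\ell+\gamma)},&m=2,\end{cases}\qquad\qquad \delta_0=\ell+\beta\sqrt{\kappa+\ell/\varepsilon}.$$

**Theorem.** *The forms $q_\varepsilon$ and $q_0$ are $\delta$-quasi-unitarily equivalent of order 2, with the partial isometry $J$, where:*

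1. *in the fading case, $\delta\lesssim\delta_0+a^{-1/2}+\sqrt{\varepsilon\eta}$;*
2. *in the fading case, also $\delta\lesssim\delta_0+\beta/\sqrt{\varepsilon\ell}$;*
3. *in the adhering case, $\delta\lesssim\delta_0+\rho^{1/4}$, and $\delta\lesssim\delta_0+\rho^{1/2}$ if $\partial\Omega=\emptyset$.*

### Previous results and what is new

Chavel and Feldman [CF81] proved eigenvalue convergence for one small handle. Khrabustovskyi [K13] found the limit spectra for two copies of a Euclidean domain joined by periodic tubes.

The best norm resolvent results, and to my knowledge the only proof of them, are due to Anné and Post [AP25]. Their four theorems assert the equivalence above when the following errors, obtained in their proofs, tend to zero.

| Result in [AP25] | Error |
|---|---|
| Theorem 3.1 (fading I) | $\ell+\omega^{\nu}+\omega^{1/2}\eta$ |
| Theorem 3.4 (fading II) | $\ell+\hat\beta/\sqrt{\varepsilon\ell}$ |
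| Theorem 3.13 (adhering) | $\ell+\hat\beta\sqrt{1+\ell/\varepsilon+\varepsilon/\ell}+\sqrt{\rho/\tilde\varepsilon}+\sqrt{\tilde\varepsilon}$ |
| Theorem 3.17 ($\Omega=X$) | $\ell+\hat\beta\sqrt{1+\ell/\varepsilon+\varepsilon/\ell}+\sqrt\rho$ |

The notation in the table is as follows.

- $\hat\beta^2=(\varepsilon/\eta)^m+\varepsilon^2$, with $\varepsilon^2|\log\varepsilon|$ as the second term if $m=2$.
- Their $\delta_{\mathrm{antisym}}$ is comparable to $\sqrt\rho$. In Theorem 3.13 the $\eta$-balls must cover the $\tilde\varepsilon$-neighbourhood of $\Omega$.
- $\omega=\zeta/\eta$ and $\nu=\nu(m)\in[1/2,1]$. For $m\ge3$, $\zeta=\varepsilon^{\alpha_m}$, with $\alpha_3=1/3$, $0<\alpha_4<1/2$, and $\alpha_m=1/2$ for $m\ge5$. For $m=2$, $\zeta=|\log\varepsilon|^{-1/2}$, and the term $\omega^{1/2}\eta$ has an extra logarithmic factor.

Their proof expands harmonic extensions on the handles in spherical harmonics. It computes trace constants through Dirichlet-to-Neumann maps and Bessel asymptotics. It also uses harmonic coordinates, and imports a uniform extension operator and a cut-off lemma from [AP21].

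The proof below needs none of these. The main new step is Lemma 1, which produces $J'^1$ from Green's formula and requires $J^1$ to be constructed only on $\operatorname{dom}\Delta_0$. No function has to be extended into the holes, and linear interpolation suffices on the handles.

Section 5 deduces all four theorems with their errors, and enlarges their parameter ranges. One correction is necessary. For $m=2$, Theorem 3.1 is false as stated when holes touch and $\ell=o(\varepsilon^5)$ (Section 7). We prove it whenever $\ell+\gamma\ge\varepsilon^\lambda$ for some $\lambda<5$.

## 2. Reduction to three estimates

The equivalence always holds with $\delta=1$: take $J^1=J'^1=0$. So we may assume that the error in question is small.

**Lemma 1.** *Let $0<\delta\le1$ and assume* (Q1). *Suppose that, for $f\in\operatorname{dom}\Delta_0$ and $u\in H^1(M)$,*
$$\Big|\int_{X_\varepsilon}\big(\langle df,du\rangle-\Delta_0f\,\bar u\big)\Big|\le\delta\|f\|_2\|u\|_1 .\tag{A}$$
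*Suppose also that a linear map $T:\operatorname{dom}\Delta_0\to H^1(M)$ satisfies*
$$\|Tf-Jf\|\le\delta\|f\|_1,\qquad \|dTf-1_{X_\varepsilon}df\|\le\delta\|f\|_2 .\tag{B}$$
*Then the forms are $4\delta$-quasi-unitarily equivalent of order 2.*

*Proof.* Let $P$ be the spectral projection of $\Delta_0$ onto $[0,\delta^{-2}]$, and put
$$J^1=TP,\qquad J'^1=PJ^* .$$
Both maps are bounded on the form domains. Since $\|f-Pf\|\le\delta\|f\|_1$, we have $\|J^1f-Jf\|\le2\delta\|f\|_1$. Since $q_0(f,PJ^*u)=\langle J\Delta_0Pf,u\rangle$, applying (A) and (B) to $Pf$ gives (Q3) with constant $2\delta$.

It remains to bound $v=(1-P)J^*u$. Write $v=\Delta_0f$ with $Pf=0$. The spectral theorem gives $\|f\|_1\le2\delta\|v\|$ and $\|f\|_2\le2\|v\|$. By (A),
$$\|v\|^2=\langle J\Delta_0f,u\rangle\le(\|f\|_1+\delta\|f\|_2)\|u\|_1\le4\delta\|v\|\|u\|_1.\qquad\square$$

## 3. Estimates near the holes

We use two geometric facts.

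**(P1)** On $B_{\iota/4}(p)$ the metric is $dr^2+h_r$, with $h_r\asymp r^2d\theta^2$. In the adhering case, $|\Delta t|\lesssim1$ for $|t|\le r_1/2$.

**(P2)** If $u\in H^1(M)$ and $u_p$ is its mean on $\Sigma_p$, then
$$\sum_p\|u-u_p\|_{\Sigma_p}^2\lesssim\varepsilon\kappa\,\|du\|^2 .$$

For bounded sectional curvature, (P1) is standard comparison geometry. For $\gamma\gtrsim\varepsilon$, (P2) is the rescaled trace–Poincaré inequality on an annulus. Section 6 proves both in general.

By (P1) and a volume count in $B_{3\eta}(p)$, only boundedly many holes meet $B_\eta(p)$. Hence $D_p=B_\eta(p)\cap X_\varepsilon$ has volume $\asymp\eta^m$.

Points where holes touch each other or $\partial\Omega$ form a discrete set, which has zero capacity. They do not affect Green's formula or the divergence theorem: truncate the function, then cut it off near these points and near infinity.

The next two lemmas use classical radial integration; compare [K13, Section 2] and [AP25, Lemma 6.2]. The idea of applying such estimates to $|df|$ is from [AP21].

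**Lemma 2.** *For $f\in H^1(X)$ put $[f]_r^2=\sum_p\int_S|f(\exp_pr\theta)|^2d\theta$. Then, for $0<r\le\eta$,*
$$[f]_r^2\lesssim(\eta^{-m}+g(r))\|f\|_1^2,\qquad\text{and}\qquad \|f\|_B^2+\varepsilon\|f\|_\Sigma^2\lesssim\beta^2\|f\|_1^2 .$$
*If $f\in\operatorname{dom}\Delta$, the same bounds hold for $|df|$, with $\|(\Delta+1)f\|$ on the right.*

*Proof.* For $s\in(\eta/2,\eta)$, Cauchy–Schwarz along a ray gives
$$|f(r,\theta)|^2\le2|f(s,\theta)|^2+2\big(g(r)+g(\eta/2)\big)\int_0^\eta|\partial_xf(x,\theta)|^2x^{m-1}dx .$$
Average over $s$, integrate over $\theta$, and sum over $p$. Since $g(\eta/2)\lesssim\eta^{-m}$, the first bound follows. The second follows from it, because $\int_0^\varepsilon g(r)r^{m-1}dr=\varepsilon^mG/m+\varepsilon^2/(2m)$.

Finally, Bochner's formula gives $\|\nabla df\|^2\le\|\Delta f\|^2+k\|df\|^2$ on the core $C_c^\infty(X)$. Hence $\||df|\|_1\lesssim\|(\Delta+1)f\|$. $\square$

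**Lemma 3.** *Let $D=\bigcup D_p$ and $w\in H^1(D)$. For any constants $c_p$,*
$$\sum_p\|w-c_p\|_{D_p}^2\lesssim\eta^m\Big(G\|dw\|_D^2+\varepsilon^{1-m}\sum_p\|w-c_p\|_{\Sigma_p}^2\Big).$$

*Proof.* Put $e=|w-c_q|$ on $\Sigma_q$, and fix $p$. Almost every ray $R_\theta=\{(r,\theta):\varepsilon\le r<\eta\}$ avoids the contact points and meets $\Sigma$ transversally. On almost every ray, $w$ is absolutely continuous along the segments in $X_\varepsilon$.

Walk along $R_\theta$ from $\Sigma_p$ to a point $x\in D_p$. On reaching another hole at $y$, skip to the last point $y'$ of its closure before $x$. This changes $w$ by at most $e(y)+e(y')$. Each hole is skipped at most once, so there are boundedly many skips. Therefore
$$|w(x)-c_p|^2\lesssim G\int_{R_\theta\cap X_\varepsilon}|dw|^2r^{m-1}dr+\sum_{y\in R_\theta\cap\Sigma}e(y)^2 .$$

The projection $y\mapsto\theta$ from $\Sigma\cap B_\eta(p)$ to $S$ has Jacobian $\lesssim\varepsilon^{1-m}$. By the area formula, the right side has $\theta$-integral
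$$\lesssim G\|dw\|^2_{D_p}+\varepsilon^{1-m}\|e\|^2_{\Sigma\cap B_\eta(p)}.$$
Integrate over the radius of $x$ and sum over $p$. $\square$

Write $\Gamma_A(f,u)=\int_A(\langle df,du\rangle-\Delta f\,\bar u)$.

**Lemma 4.** *For $u\in H^1(M)$ and $f\in\operatorname{dom}\Delta$,*
$$\|u\|_{\mathcal C}\lesssim\delta_0\|u\|_1,\qquad |\Gamma_{X_\varepsilon}(f,u)|\lesssim\delta_0\|(\Delta+1)f\|\,\|u\|_1 .$$

*Proof.* We have $\eta^m|u_p|^2\lesssim\|u\|_{D_p}^2+\|u-u_p\|_{D_p}^2$. Lemma 3 and (P2) give
$$\varepsilon^m\sum_p|u_p|^2\lesssim(\beta^2+\varepsilon^2\kappa)\|u\|_1^2\lesssim\kappa\beta^2\|u\|_1^2.\tag{1}$$
By (P2) again, $\varepsilon\|u\|_\Sigma^2\lesssim\kappa\beta^2\|u\|_1^2$. Integration along the handles gives $\|u\|_{\mathcal C}^2\lesssim\ell\|u\|_\Sigma^2+\ell^2\|du\|^2$. Since $\kappa\ell/\varepsilon\lesssim1+\ell/\varepsilon$, the first bound follows.

Green's formula, on $X_\varepsilon$ and then on each hole, gives
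$$\Gamma_{X_\varepsilon}(f,u)=-\sum_p\int_{\Sigma_p}\partial_rf\,\overline{(u-u_p)}+\sum_p\overline{u_p}\int_{B_p}\Delta f .$$
Apply Cauchy–Schwarz, using Lemma 2 and (P2) for the first sum and (1) for the second. Both are $\lesssim\beta\sqrt\kappa\,\|(\Delta+1)f\|\|u\|_1$. $\square$

## 4. Proof of the theorem

### Fading handles

Here $\|f-J^*Jf\|=\|f\|_B$ and $\|u-JJ^*u\|=\|u\|_{\mathcal C}$. Lemmas 2 and 4 give (Q1) and (A) with $\delta\lesssim\delta_0$. It remains to choose $T$.

**Part 2: linear interpolation.** Put $Tf=f$ on $X_\varepsilon$, and on each handle put
$$Tf(s,\theta)=(1-s/\ell)\,f(\exp_p\varepsilon\theta)+(s/\ell)\,f(\exp_{\bar p}\varepsilon\theta).\tag{2}$$
By Lemma 2,
$$\|Tf\|_{\mathcal C}^2\lesssim\ell\|f\|_\Sigma^2\lesssim\frac\ell\varepsilon\beta^2\|f\|_1^2,$$
$$\|dTf\|_{\mathcal C}^2\lesssim\ell^{-1}\|f\|_\Sigma^2+\ell\|df\|_\Sigma^2\lesssim\Big(\frac1{\varepsilon\ell}+\frac\ell\varepsilon\Big)\beta^2\|f\|_2^2 .$$
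This is (B), and proves part 2.

**Part 1: a capacity cut-off**, in the spirit of [RT75]. Let $\psi=g/G$ on $[\varepsilon,\eta]$ and $\psi=0$ beyond $\eta$. Put $\Psi=\psi(d(\cdot,I))$, which equals $1$ on $\Sigma$. Let $Tf=(1-\Psi)f$ on $X_\varepsilon$ and $Tf=0$ on $\mathcal C$.

With $E=a^{-1/2}+\sqrt{\varepsilon\eta}$ we have
$$\eta\int_\varepsilon^\eta\psi^2dr\lesssim E^2,\qquad \int_\varepsilon^\eta\sqrt\psi\,dr\lesssim E .\tag{3}$$
For $m\ge3$ this follows from $\psi\le\varepsilon/r$. For $m=2$ it follows from $\eta\int_\varepsilon^\eta\psi\,dr\le\eta^2/G\le1/a$.

Since $g(r)r^{m-1}\le\eta$, Lemma 2 and (3) give
$$\|\Psi f\|_{X_\varepsilon}^2\lesssim\|f\|_1^2\int_\varepsilon^\eta\psi^2(\eta^{-m}+g)\,r^{m-1}dr\le\Big(\frac{\eta^2}a+\eta\int_\varepsilon^\eta\psi^2dr\Big)\|f\|_1^2\lesssim E^2\|f\|_1^2 .$$
In the same way $\|\Psi\,df\|_{X_\varepsilon}\lesssim E\|f\|_2$.

To estimate $f\,d\Psi$, integrate Lemma 2 once more. For $\varepsilon\le r\le\eta$,
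$$[f]_r\le[f]_\eta+\int_\varepsilon^\eta[\,|df|\,]_s\,ds\lesssim\Big(\eta^{-m/2}+\sqrt G\int_\varepsilon^\eta\sqrt\psi\,ds\Big)\|f\|_2\lesssim\sqrt G\,E\|f\|_2 .$$
As $\int_\varepsilon^\eta\psi'^2r^{m-1}dr=1/G$, we obtain $\|f\,d\Psi\|_{X_\varepsilon}\lesssim E\|f\|_2$. This gives (B), and proves part 1.

### Adhering handles

We may assume $\rho,\delta_0\le1$. By (P1), fix a constant $\tau\in(0,r_1/2]$ with $\tau|\Delta t|\le1$ for $|t|\le\tau$. Let $U=\{0<t<\tau\}$, a $\varphi$-invariant subset of $X_\varepsilon$. Fix a smooth function $\chi$ equal to $1$ on $[0,\tau/4]$ and to $0$ on $[\tau/2,\infty)$.

**Step 1: the odd part of $u$ is small.** Let $w=u-u\circ\varphi$ on the part of $X_\varepsilon$ where $\varphi$ is defined. Integration along the handles gives $\|w\|_\Sigma^2\lesssim\ell\|du\|^2$. Lemma 3 with $c_p=0$ then gives
$$\|w\|_{\Omega\setminus B}^2\lesssim\rho\|u\|_1^2 .\tag{4}$$
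Since $\|u-JJ^*u\|^2=\|u\|_{\mathcal C}^2+\frac14\|w\|_{\Omega\setminus B}^2$, Lemmas 2 and 4 yield (Q1) with $\delta\lesssim\delta_0+\sqrt\rho$.

Apply the divergence theorem to $|w|^2\chi(-t)\nabla t$ on $\Omega\setminus B$. Using (4) and $\ell^2\le b\,\beta^2\ell/\varepsilon\le\rho$, we get
$$\|w\|_{\partial\Omega}^2\lesssim\|w\|_\Sigma^2+\|w\|_{\Omega\setminus B}\|u\|_1\lesssim\sqrt\rho\,\|u\|_1^2 .\tag{5}$$

**Step 2: splitting $f$.** A function $f\in\operatorname{dom}\Delta_0$ may have a kink along $\partial\Omega$, so it need not lie in $\operatorname{dom}\Delta$. Write $f=f_1+f_2$, where
$$f_2=\tfrac12\chi(t)(f-f\circ\varphi)\ \text{ on }U,\qquad f_2=0\ \text{ elsewhere}.$$
Then $f_2\in H_0^1(U)$, because $f=f\circ\varphi$ on $\Omega$.

Let $F=\Delta_0f$. Testing with functions supported off $\overline\Omega$ shows that $\Delta f=F$ there. Hence $\|(\Delta+1)f_2\|_U\lesssim\|f\|_2$.

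Near $\overline\Omega$ we have $f_1=\frac12(f+f\circ\varphi)$. Testing with $\varphi$-invariant functions shows that $\Delta f_1=\frac12(F+F\circ\varphi)$ there. Consequently
$$f_1\in\operatorname{dom}\Delta,\qquad F=\Delta f_1+1_U\Delta f_2,\qquad \|(\Delta+1)f_1\|\lesssim\|f\|_2 .$$

**Step 3: proof of (B).** Define $T$ by (2). On $\Sigma$ we have $f=f_1=f_1\circ\varphi$, so $Tf$ does not depend on $s$. The estimates after (2), applied to $f_1$, therefore hold without the term $\ell^{-1}\|f\|_\Sigma^2$. This gives (B) with $\delta\lesssim\delta_0$.

**Step 4: proof of (A).** The integral in (A) equals $\Gamma_{X_\varepsilon}(f_1,u)+\Gamma_U(f_2,u)$. Lemma 4 bounds the first term. If $\partial\Omega=\emptyset$, the second term is absent and we are done.

Otherwise we use the classical duality argument for a normal derivative. Let $h$ minimise the $H^1(U)$ norm among functions with trace $w$ on $\{t=0\}$ and $0$ on $\{t=\tau\}$. Then $h$ is $H^1$-orthogonal to $H_0^1(U)$, and
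$$2\Gamma_U(f_2,u)=\Gamma_U(f_2,w)=\Gamma_U(f_2,h)=-\langle(\Delta+1)f_2,h\rangle_U .$$
The first equality holds because $f_2$ is odd. The second holds because $w-h$ vanishes on $\partial\Omega$ and $f_2$ vanishes near $t=\tau$. The third is orthogonality.

Put $\xi=t(\tau-t)$, so that $\Delta\xi=2+(\tau-2t)\Delta t\ge1$. Orthogonality of $h$ to $\xi h$, followed by Green's formula, gives
$$0\ge\int_U\langle d\xi,d|h|^2\rangle=\int_U|h|^2\Delta\xi-\tau\|w\|_{\partial\Omega}^2 .$$
Thus $\|h\|_U^2\le\tau\|w\|_{\partial\Omega}^2$. By (5), $|\Gamma_U(f_2,u)|\lesssim\rho^{1/4}\|f\|_2\|u\|_1$. Lemma 1 completes the proof. $\square$

*Remark.* If $\kappa$ is bounded, the frames at $p$ and $\bar p$ need not correspond. By (P2) one then has $\|w\|^2_\Sigma\lesssim(\ell+\varepsilon)\|du\|^2$, which leaves (4) and (5) unchanged. The Poincaré inequality on $S$ shows that Step 3 acquires the extra error $\beta\sqrt{\varepsilon/\ell}$. This term is already present in [AP25].

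## 5. The theorems of Anné and Post, and the full ranges

Each of the four theorems forces $\varepsilon/\eta\to0$. In the fading case we may replace $\eta\le1$ by $\min\{\eta,\iota/12\}$, which changes it by a bounded factor. In the adhering case $\eta^2\lesssim\rho\to0$. So our restrictions on $\eta$ lose nothing.

**Theorems 3.4, 3.13 and 3.17.** We have $\beta\lesssim\hat\beta$ and $\kappa\lesssim1+\varepsilon/\ell$. For $\ell\le1$ this gives
$$\delta_0\lesssim\ell+\hat\beta\sqrt{1+\ell/\varepsilon+\varepsilon/\ell}\lesssim\ell+\hat\beta/\sqrt{\varepsilon\ell}.$$
Also $2\rho^{1/4}\le\sqrt{\rho/\tilde\varepsilon}+\sqrt{\tilde\varepsilon}$. Parts 2 and 3 therefore give the last three rows of the table, in every dimension.

**Theorem 3.1.** For $m\ge3$ we have $\alpha_m\le(m-2)/m$, so $a\gtrsim\omega^{-m}$. The same bound holds for $m=2$, since then $G\asymp|\log\varepsilon|$. Thus $a^{-1/2}\lesssim\omega$.

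Since $a\ge1$ eventually, $\beta^2\lesssim\varepsilon^2\log(\eta/\varepsilon)$. Hence $\beta^2(1+\ell/\varepsilon)\lesssim\ell^2+\varepsilon\eta$. For bounded $\kappa$, part 1 gives
$$\delta\lesssim\ell+\omega+\sqrt{\varepsilon\eta}\le\ell+\omega^\nu+\omega^{1/2}\eta .$$
If $m=2$ and $\ell+\gamma\ge\varepsilon^\lambda$ with $\lambda<5$, the additional term satisfies
$$\beta^2(\kappa-1)\lesssim\varepsilon^{(5-\lambda)/2}|\log\varepsilon|\lesssim\omega^2,$$
with a constant depending on $\lambda$. So the same bound holds.

**Corollary.** *Suppose that $\ell\to0$, $\varepsilon/\eta\to0$, and $\kappa$ is bounded.*

- *If $\rho\to\infty$, the fading limit holds with $\delta\to0$.*
- *In the adhering setting, if $\rho\to0$ and $V:=\ell\varepsilon^{m-1}\eta^{-m}\to0$, the adhering limit holds with $\delta\to0$.*

*Proof.* From $\varepsilon^{m-1}G\le1$ we get $\beta\to0$, $\beta^2\ell/\varepsilon\le V+\ell$, and $V\rho\le\ell+\ell^2$. So $\delta_0\to0$ in both cases, and part 3 gives the second claim.

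For the first claim, use part 1 when $a\ge\sqrt\rho$. Otherwise use part 2, noting that
$$\frac{\beta^2}{\varepsilon\ell}=\frac{1+a}{b}\le\frac{1+\sqrt\rho}{\rho-\sqrt\rho}\to0.\qquad\square$$

For $\eta\asymp\varepsilon^\alpha$ and $\ell=\varepsilon^\lambda$ with $\lambda>0$, this gives
$$\text{fading if }\ m\alpha<m-1-\min\{\lambda,1\},\qquad \text{adhering if }\ |m\alpha-(m-1)|<\min\{\lambda,1\}.$$
These are the full open regions in which [K13] obtains these limits for the spectrum in the periodic model. Norm resolvent convergence in parts of them was left open in [AP25, Remark 3.20].

## 6. The two geometric facts

**Proof of (P1).** Jacobi field estimates of this kind are due to Brocks and to Dai and Wei [DW95]. Here is a direct argument.

If $|dt|=1$, then along a gradient line $H=-\Delta t$ satisfies
$$H'+|\operatorname{Hess}t|^2=-\mathrm{Ric}(\nabla t,\nabla t)\le k.\tag{6}$$
Hence $H'\le k-H^2/(m-1)$. If $t$ stays smooth for a fixed distance in both directions, then $|H|\lesssim1$, since otherwise $H$ would blow up in one of them. This proves the claim about $\partial\Omega$.

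Now let $c(s)=\exp_p(s\theta)$, and let $t$ be the distance from $c(-\iota/2)$. Then $H$ is bounded on $[0,\iota/4]$, and integrating (6) bounds $\int_0^{\iota/4}|\operatorname{Hess}t|^2ds$.

In a parallel normal frame, solve $Y'=(\operatorname{Hess}t)Y$ with $Y(0)=\mathrm{Id}$. By Gronwall's inequality, $Y$ and $Y^{-1}$ are bounded. The matrix $Y$ solves the Jacobi equation. By reduction of order, so does
$$Z(s)=Y(s)\int_0^s(Y^{\mathsf T}Y)^{-1},$$
and $Z(0)=0$, $Z'(0)=\mathrm{Id}$. The integrand is bounded and uniformly positive definite, so $|Z(s)v|\asymp s|v|$. This says $h_s\asymp s^2d\theta^2$. $\square$

**Proof of (P2).** Let $\Theta\subset S$ be the set of directions from $p$ to the other centres at distance less than $3\varepsilon$. Two such centres satisfy $2\varepsilon\le d(q,q')\le\varepsilon+C\varepsilon\,\angle(q,q')$, so $\Theta$ is uniformly separated. Put $\vartheta(\theta)=\operatorname{dist}(\theta,\Theta)$, or $\vartheta=1$ if $\Theta$ is empty.

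*Disjoint collars.* Let $x=(r,\theta)$ with $0<s:=r-\varepsilon<\varepsilon/2$. Suppose $d(x,q)\le r$ for some centre $q\neq p$, and put $L=d(p,q)$. Then $2\varepsilon+\gamma\le L\le2r<3\varepsilon$. A shortest path from $x$ to $q$ stays outside $B_{\varepsilon/2}(p)$, so (P1) gives
$$r^2\ge(L-r)^2+c_1\varepsilon^2\vartheta^2 .$$
Hence $3\varepsilon(2s-\gamma)\ge L(2r-L)\ge c_1\varepsilon^2\vartheta^2$.

For a small constant $c$, points with $0<s<c(\gamma+\varepsilon\vartheta^2)$ are therefore closer to $p$ than to any other centre. Continue $s$ to negative values along the handle, and put $\ell'=\frac12\min\{\ell,\varepsilon\}$. The collars
$$K_p=\{-\ell'<s<c(\gamma+\varepsilon\vartheta(\theta)^2)\}\subset M$$
are pairwise disjoint.

*Averaging.* The fibre of $K_p$ over $\theta$ has length $\varepsilon W(\theta)$, where
$$W=\mu+c\vartheta^2,\qquad \mu=(\ell'+c\gamma)/\varepsilon .$$
The function $W$ is uniformly bounded and Lipschitz. Let $y(\theta)=\int_0^1u(-\ell'+\sigma\varepsilon W(\theta),\theta)\,d\sigma$. Differentiation and Cauchy–Schwarz give
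$$W|dy|^2+|u(0,\theta)-y|^2\lesssim\varepsilon\int_{\text{fibre}}|du|^2ds .$$
Multiply by $\varepsilon^{m-1}$, integrate over $\theta$ and sum over $p$. Then (P2) follows once we show
$$\inf_{z\in\mathbb C}\int_S|y-z|^2\lesssim\kappa\int_SW|dy|^2 .\tag{7}$$

For $m=2$, (7) follows from Cauchy–Schwarz, since $\int_SW^{-1}\lesssim\mu^{-1/2}\lesssim\kappa$.

For $m\ge3$, take disjoint caps of a fixed small radius $2R$ around the points of $\Theta$. Let $S'$ be the complement of the concentric caps of radius $R$. On $S'$ we have $W\gtrsim1$. The Poincaré inequality holds uniformly on $S'$: extend across each cap from the surrounding annulus, which is connected, and use the inequality on $S$.

This controls $y-z$ on $S'$. On the caps, apply Hardy's inequality along radii:
$$\int_0^{2R}|y-z|^2\vartheta^{m-2}d\vartheta\lesssim\int_0^{2R}|y'|^2\vartheta^md\vartheta+\int_R^{2R}|y-z|^2\vartheta^{m-2}d\vartheta .$$
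Since $W\gtrsim\vartheta^2$, this proves (7). $\square$

## 7. The correction in dimension two is necessary

On a flat two-dimensional torus, take three mutually tangent discs of radius $\varepsilon$ and their translates by a fixed nonzero vector. Join each disc to its translate, using parallel frames. Keep $\eta$ fixed and let $\ell=o(\varepsilon^5)$. All hypotheses of [AP25, Theorem 3.1] hold.

Each triple of discs encloses a curvilinear triangle. Put $\sigma=\sqrt{\varepsilon\ell}$. On both triangles let
$$u=\min\{1,\ \sigma^{-1}\operatorname{dist}(\cdot,\text{vertices})\}.$$
Extend $u$ independently of $s$ along the three strips of handle that join corresponding sides. Set $u=0$ elsewhere. Then $u\in H^1(M)$ and $\|u\|^2\asymp\varepsilon^2$.

The gradient is at most $1/\sigma$. It is supported on area $O(\sigma^3/\varepsilon)$ in the cusps and $O(\sigma\ell)$ in the handles. Hence
$$\frac{q_\varepsilon(u)}{\|u\|^2}\lesssim\frac{\sigma/\varepsilon+\ell/\sigma}{\varepsilon^2}=2\sqrt{\ell/\varepsilon^5}\to0 .$$
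The support of $u$ has area tending to zero, so $u$ is asymptotically orthogonal to the constants. Thus the second singular value of $R_\varepsilon=(\Delta_\varepsilon+1)^{-1}$ tends to $1$.

Quasi-unitary equivalence with $\delta\to0$, for any identification operators, would give $\|R_\varepsilon-JR_0J^*\|\to0$ with $\|J\|\le1+\delta$, where $R_0=(\Delta+1)^{-1}$. This is impossible, because the second singular value of $R_0$ is less than $1$. So the exponent $5$ is sharp.

The step of [AP25] that fails here is the use of a bounded extension operator $H^1(X_\varepsilon)\to H^1(X)$.
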